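# Excitations of a weakly repulsive one-dimensional Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the spectra of Lieb's type I and type II excitations in a thermal state of one-dimensional bosons with weak contact repulsion. The result covers the crossover from fermionic quasiparticles to phonons and solitons in both momentum and temperature. Near the Fermi rapidity the nonlinear Yang–Yang equation can be solved exactly: the occupation number equals the probability of reflection of a Schrödinger particle from the barrier $1+y-e^y$, with temperature in the role of Planck's constant. The known zero-temperature crossover functions are the classical limit of this scattering problem. We use the solution to obtain the shape of the sound peak in the dynamic structure factor.

---

One-dimensional bosons with contact repulsion support two branches of elementary excitations [1]. At weak repulsion the type I branch is the Bogoliubov phonon and the type II branch is the dark soliton [2]. At the smallest momenta these turn into fermionic particles and holes [3]. Pustilnik and Matveev [4] solved the Bethe ansatz equations across this change of regime and found

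$$
\varepsilon_p^\pm=vp+\frac{p_*^2}{2m_*}\,e^\pm(p/p_*),\qquad 
\frac{m}{m_*}=\frac34\sqrt{\frac{mv}{\pi\hbar n}},\qquad p_*=\frac{4m^2v}{m_*},
\tag{1}
$$

with explicit functions $e^\pm$. Here $m$ is the boson mass, $n$ is the density, and $v$ is the sound velocity. They later identified $e^\pm$ with the spectra of the quantum Korteweg–de Vries (KdV) equation [5]. Subsequent work treated the spectra at arbitrary coupling [6] and gave the complete weak-coupling trans-series for the conserved charges [7].

These results concern the ground state. The crossover energy $T_*=vp_*$ is small compared with $mv^2$, so even a very cold gas can have the whole crossover region thermally populated. The spectra are then governed by the nonlinear integral equation of Yang and Yang [8]. Its solution has been expanded in powers of the temperature $T$ [9,10], and the thermodynamic functions are known in the various asymptotic regimes [11]. For the spectra, however, the expansion parameter is $T/T_*$, and we know of no analytic solution at $T\sim T_*$.

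In this paper we obtain the spectra in the weak-coupling limit at arbitrary $p/p_*$ and arbitrary

$$\tau=T/T_* .$$

They retain the form (1), with $e^\pm$ replaced by functions of two variables that reduce to those of Ref. [4] at $\tau\to0$. Our method belongs to the correspondence between ordinary differential equations and integrable models [12]. The closest precedent known to us is Al. Zamolodchikov's solution of the Liouville thermodynamic Bethe ansatz by a Schrödinger equation with two exponential terms [13]. Our equation can be viewed as a degenerate case in which one exponential becomes linear, but we derive its properties directly.

The gas is described by the Hamiltonian

$$
H=\frac{\hbar^2}{2m}\Big[-\sum_i\frac{\partial^2}{\partial r_i^2}+c\sum_{i\ne j}\delta(r_i-r_j)\Big]
\tag{2}
$$

in the thermodynamic limit, with $\gamma=c/n\ll1$. We set $\hbar=m=c=1$. At chemical potential $\mu$ the energy function obeys [8]

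$$
\varepsilon(k)=\frac{k^2}{2}-\mu-T\,K*\ln\big(1+e^{-\varepsilon/T}\big),\qquad K(k)=\frac1{\pi(1+k^2)},
\tag{3}
$$

where $*$ denotes convolution. The occupation number is $\vartheta=1/(1+e^{\varepsilon/T})$. The total density of rapidities $\rho$ and the derivative $\sigma=d\varepsilon/dk$ satisfy

$$
\rho=\frac1{2\pi}+K*(\vartheta\rho),\qquad \sigma=k+K*(\vartheta\sigma).
\tag{4}
$$

Moving one rapidity from $k$ to $k'$ changes the energy by $\varepsilon(k')-\varepsilon(k)$ and the momentum by $p(k')-p(k)$ [8], where

$$
p(k)=2\pi\int_{k_T}^k\rho(k')\,dk',\qquad \varepsilon(k_T)=0,\quad k_T>0 .
\tag{5}
$$

The type I and type II branches are the curves $(|p|,|\varepsilon|)$ at $k>k_T$ and $k<k_T$, respectively. Their group velocity is $\sigma/2\pi\rho$.

The subscript $0$ will mark ground-state quantities at the same $\mu$, and $n$, $v$, $p_*$, $m_*$ also refer to that state. In particular, $v=\sigma_0(k_0)/2\pi\rho_0(k_0)$, where $k_0$ is the Fermi rapidity. At weak coupling $k_0\simeq2v\simeq2\gamma^{-1/2}$, $p_*\simeq3\sqrt{v/\pi}$, and $p_*/m_*\simeq9/4\pi$.

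We take the zero-temperature result of Ref. [4], Eq. (12) there, as our input. It states that at $\gamma\to0$ and bounded $x=k-k_0$,

$$
\frac{2\pi\rho_0}{p_*}\to s_0'(x),\qquad \frac{\sigma_0-2\pi v\rho_0}{p_*}\to\frac34\,s_0(x),\qquad s_0(x)=\frac{\sqrt{2\pi}}3\int_0^x\varphi_0(t)\,dt .
\tag{6}
$$

The function $\varphi_0$ is positive and analytic on the real axis. At $x>0$ it is given by

$$
\varphi_0(x)=\int_0^\infty\frac{d\lambda}{2\pi\sqrt\lambda}\,\sin(2\pi\lambda)\,\Gamma(\lambda)\,e^{-\lambda(\ln\lambda-1+2\pi x)},
\tag{7}
$$

and it behaves as $(2x)^{-1/2}$ at $x\gg1$. Equation (6) implies $\varepsilon_0/T_*\to s_0$.

We now subtract the zero-temperature limit of Eq. (3) from Eq. (3) itself and let $\gamma\to0$ at fixed $\tau$. As proved in Appendix B, $\varepsilon/T_*$ converges to the unique solution $s(x,\tau)$ of

$$
s_0-s=K*\Big[\tau\ln\big(1+e^{-s/\tau}\big)+\min(s_0,0)\Big],\qquad s_0-s\to0\ \text{ at }|x|\to\infty .
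\tag{8}
$$

This equation is nonlinear, so the Wiener–Hopf method used at $T=0$ does not apply to it.

To solve Eq. (8), consider the auxiliary Schrödinger equation

$$
\frac{d^2\psi}{dy^2}+\kappa^2\big[V(y)+2\pi x\big]\psi=0,\qquad V(y)=e^y-y-1,\qquad \kappa=\frac1{6\sqrt2\,\pi\tau}.
\tag{9}
$$

It describes a particle of energy $2\pi x$ incident on the barrier $-V(y)$. The outgoing waves on the two sides of the barrier are fixed by

$$
\begin{aligned}
f&\simeq\sqrt\pi\,\kappa^{-1/3}\big[\mathrm{Bi}(\xi)+i\,\mathrm{Ai}(\xi)\big],\quad \xi=\kappa^{2/3}(y+1-2\pi x), && y\to-\infty,\\
\chi&\simeq\kappa^{-1/2}\exp\big(2i\kappa e^{y/2}-y/4\big), && y\to+\infty .
\end{aligned}
\tag{10}
$$

Both are entire in $x$ and $y$ (Appendix A). Let a bar denote the analytic function that coincides with the complex conjugate at real arguments. The Wronskians are $W[f,\bar f]=2i$ and $W[\chi,\bar\chi]=-2i$. Hence

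$$
\chi=A(x)\bar f+B(x)f,\qquad A=\frac{W[f,\chi]}{2i},\qquad A\bar A-B\bar B=1 .
\tag{11}
$$

At real $x$ the reflection probability is $R=|B/A|^2$. The solution of Eq. (8) rests on three properties of $A$.

First, Eq. (9) is invariant under the simultaneous shift $y\to y+2\pi i$, $x\to x+i$. The shift leaves $\xi$ unchanged and reverses the sign of $e^{y/2}$. It therefore maps $f$ to $f$ and $\chi$ to $-i\bar\chi$. Taking the Wronskian, we find

$$
A(x+i)=-i\bar B(x).
\tag{12}
$$

Second, $A$ has no zeros at $\operatorname{Im}x\ge0$. On the real axis $|A|\geq1$. If $A$ vanished at $\operatorname{Im}x>0$, then $\chi$ would be proportional to $f$, which decays at $y\to-\infty$. The current $J=\operatorname{Im}(\chi^*\partial_y\chi)$ would then rise from $0$ at $y=-\infty$ to $1$ at $y=+\infty$. This contradicts $\partial_yJ=-2\pi\kappa^2|\chi|^2\operatorname{Im}x\le0$.

Third, the WKB approximation becomes exact at large $|x|$. Uniformly in the closed upper half-plane,

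$$
A(x)=e^{i\pi/4+i\kappa\Phi(x)}\big[1+O(|x|^{-1/2})\big],
\tag{13}
$$

$$
\Phi(x)=\lim_{Y\to\infty}\Big[2e^{Y/2}+\tfrac23(2\pi x-1+Y)^{3/2}-\int_{-Y}^{Y}\!\sqrt{V(y)+2\pi x}\;dy\Big].
\tag{14}
$$

The action $\Phi$ is analytic at $\operatorname{Im}x>0$ and continuous up to the real axis. For real $x$ it reproduces the zero-temperature function:

$$
2\kappa\tau\operatorname{Im}\Phi(x+i)=s_0(x),\qquad 2\kappa\tau\operatorname{Im}\Phi(x+i0)=\min(s_0,0).
\tag{15}
$$

Equations (13) and (15) are derived in Appendix A.

By the last two properties, the function $F=2\tau(\ln|A|+\kappa\operatorname{Im}\Phi)$ is harmonic in the upper half-plane, continuous up to the real axis, and vanishes at infinity. Since $K$ is the Poisson kernel at unit height, $F(x+i)=(K*F)(x)$. Now define

$$
s(x,\tau)=\tau\ln\frac{1-R(x)}{R(x)}=-\tau\ln|B(x)|^2 .
\tag{16}
$$

Equations (12) and (15) give $F(x+i)=s_0-s$. Equations (11) and (15) give $F(x)=\tau\ln(1+e^{-s/\tau})+\min(s_0,0)$. The Poisson formula is thus precisely Eq. (8), and Eq. (16) is its solution. In other words, **the occupation number $\vartheta$ converges to the reflection probability $R$.**

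The nonlinear part of the spectrum is smaller than $vp$ by a factor of order $\gamma^{1/2}$, so finding it requires the combination $\sigma-2\pi v\rho$. Appendix B shows that, uniformly on compact sets of $x$ and $\tau>0$,

$$
\frac{p}{p_*}\to s,\qquad \frac{2\pi\rho}{p_*}\to\partial_xs>0,\qquad \frac{\sigma-2\pi v\rho}{p_*}\to\frac34\,\big(s-\tau\partial_\tau s\big).
\tag{17}
$$

Integrating over $k$, we arrive at

$$
\varepsilon_p^\pm=vp+\frac{p_*^2}{2m_*}\Big[e^\pm(p/p_*,\tau)+o(1)\Big],
\tag{18}
$$

where the crossover functions are given in parametric form by

$$
\frac p{p_*}=|s(x,\tau)|,\qquad e^\pm=\pm\frac{2\pi}3\int_{x_T}^x\big(s-\tau\partial_\tau s\big)\,dx' .
\tag{19}
$$

Here $x_T$ is the point at which $R=1/2$, and the sign $\pm$ is that of $x-x_T$. The group velocity is $v+(p_*/m_*)u$, with

$$
u(x,\tau)=\frac\pi3\,\frac{s-\tau\partial_\tau s}{\partial_xs}.
\tag{20}
$$

Equations (16), (18), and (19) are our main result. They express both branches, at any $p/p_*$ and any $T/T_*$, through the reflection coefficient of a single linear differential equation.

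Standard approximations to Eq. (9) yield the limiting regimes. At $\tau\ll1$ the scattering is semiclassical and $s\to s_0$, so Eq. (19) becomes the result of Ref. [4]. On the hole side $s_0$ is the classical action in the potential $V$:

$$
s_0(x)=-\frac{\sqrt2}{6\pi}\int_{V<2\pi|x|}\sqrt{2\pi|x|-V(y)}\;dy,\qquad x\le0 .
\tag{21}
$$

Near its top the barrier is parabolic, and Kemble's formula [14] gives the Fermi function $R=1/(1+e^{\pi x/3\tau})$. The first thermal correction follows from the Sommerfeld expansion of Eq. (B7) below and reads $s\simeq s_0+\frac32\tau^2s_0''$.

At $\tau\gg1$ and $x\sim\tau^2$ the linear term in $V$ does not affect the reflection. Then $\chi\propto H^{(1)}_{i\nu}(2\kappa e^{y/2})$ with $\nu=2\kappa\sqrt{2\pi x}$, and $R=e^{-2\pi\nu}\simeq e^{-s_0/\tau}$. The density of occupied rapidities becomes

$$
\vartheta\rho\,dk=\frac{dp_0}{2\pi}\,\frac1{e^{vp_0/T}-1},\qquad p_0=p_*s_0 .
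\tag{22}
$$

This is the Bose distribution of phonons. The Fermi and Bose distributions thus come from the top and from the exponential slope of the same barrier.

At $\tau\gg1$ and $|x|\sim\tau^{2/3}$ the exponential acts as an abrupt cliff. Near it $\chi\simeq\sqrt\pi e^{i\pi/4}H_0^{(1)}(2\kappa e^{y/2})$. To the left of the cliff this function is linear in $y$, with a slope of modulus $\pi^{-1/2}$. Hence $|A|\simeq|f|/2\sqrt\pi$, and

$$
1-R\simeq\frac{4\kappa^{2/3}}{\mathrm{Ai}^2(-\zeta)+\mathrm{Bi}^2(-\zeta)},\qquad \zeta=2\pi\kappa^{2/3}x .
\tag{23}
$$

The number of holes per unit length below $x$ is then $T^{1/3}/\pi^2[\mathrm{Ai}^2(-\zeta)+\mathrm{Bi}^2(-\zeta)]$. This is the known integrated density of states in a white-noise potential [15]. It provides a check, since the Lax operator of the classical KdV equation has such a potential in the thermal state.

Our solution also determines the dynamic structure factor $S(p,\omega)$ at long wavelengths. In the limit $p,\omega\to0$ at fixed ratio and fixed $T$, it is given by [16]

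$$
S=2\pi\int dk\,\vartheta(1-\vartheta)\,\rho\,(2\pi\rho)^2\,\delta\Big(\omega-\frac{p\,\sigma}{2\pi\rho}\Big).
$$

The bounds of Appendix B allow us to substitute Eq. (17) under the integral. The right-moving sound peak then takes the form

$$
S(p,\omega)\simeq\frac{\pi nT}{v^2}\int dx\,w(x)\,\delta\Big(\omega-vp-\frac{pp_*}{m_*}u(x)\Big),\qquad w=\frac{9}{\pi^2\tau}R(1-R)(\partial_xs)^3 .
\tag{24}
$$

At $\tau\ll1$ this is the free-fermion profile $\cosh^{-2}[m_*v(\omega-vp)/2pT]$. Its width is linear in $T$, in agreement with the low-temperature velocity spread found in Ref. [17]. At $\tau\gg1$, Eq. (23) shows that the core of the line has a width of order $(pp_*/m_*)\,\tau^{2/3}$. Equation (24) describes the line shape at all intermediate temperatures.

In summary, we have extended the analytic description of the fermion–phonon and fermion–soliton crossovers to thermal states by solving the Yang–Yang equation near the Fermi rapidity. Given the ground-state result (6), Eqs. (16)–(20) are exact in the limit $\gamma\to0$ at fixed $p/p_*$ and $\tau$. We have not estimated the rate of convergence, and the regimes of small and large $\tau$ are understood as limits taken afterwards. The change of the sound peak at $T\sim T_*$ gives a way to look for the fermionic regime by Bragg spectroscopy.

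## Appendix A: The scattering problem

We write $z=2\pi x$ and $P=V(y)+z$. The letter $C$ denotes positive constants.

*Construction of the solutions.* Let $f_0(\xi)$ be the Airy function in Eq. (10). Treating $e^y$ as a perturbation gives a Volterra equation for $f$ along the horizontal ray from $-\infty$ to $y$. Airy functions grow at most as $\exp(C|y|^{1/2})$ on such rays, so the iteration converges for all complex $x$ and $y$. Each term depends only on $\xi$ and $e^y$. Hence $f$ is entire and $f(y+2\pi i,x+i)=f(y,x)$.

For $\chi$, put $t=e^{y/2}$ and $\psi=t^{-1/2}\phi(t)$. Equation (9) becomes $\phi''+[4\kappa^2+O(t^{-2}\ln t)]\phi=0$, with an integrable perturbation. Its Jost solution is entire in $x$ and behaves as $e^{2i\kappa t}$ throughout $0\le\arg t\le\pi$. The asymptote of $\chi$ in Eq. (10) therefore holds for $0\le\operatorname{Im}y\le2\pi$, which gives $\chi(y+2\pi i,x+i)=-i\bar\chi(y,x)$.

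*Derivation of Eq. (13).* Let $\operatorname{Im}z\ge0$, let $|z|$ be large, and set $y_0=-|z|/2$. We evaluate the Wronskian at $y_0$ if $\arg z\le3\pi/4$, and at $y_0+i\pi$ otherwise.

For real $y$ we have $f_0\propto\mathrm{Ai}\big(e^{-i\pi/3}\kappa^{2/3}(z-1-y)\big)$, and the phase of the argument lies in $[-\pi/3,2\pi/3]$. In this sector $f_0$ has no zeros. Its modulus is comparable to

$$(1+|\xi|)^{-1/4}\exp\big[-\tfrac23\kappa\operatorname{Im}(z-1-y)^{3/2}\big],$$

where the exponential is nondecreasing in $y$. Thus $|f_0(y')/f_0(y)|\le C(1+y-y')^{1/4}$ for $y'\le y$. The ratio $r=f/f_0$ obeys

$$
r'(y)=-\kappa^2\int_{-\infty}^ye^{y'}\Big[\frac{f_0(y')}{f_0(y)}\Big]^2r(y')\,dy',
$$

so $r-1$ and $r'$ are $O(e^y)$ at $y\le0$, uniformly in $z$. Continuation from $y_0$ to $y_0+i\pi$ magnifies these errors by at most $\exp(C|z|^{1/2})$, and they remain exponentially small. At either matching point $|z-1-y|\ge|z|/3$, so the Airy asymptote applies:

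$$
f\simeq\kappa^{-1/2}P^{-1/4}e^{i\pi/4-i\kappa S_-},\qquad \partial_yf\simeq-i\kappa\sqrt P\,f .
$$

The relative errors are $O(|z|^{-3/2})$. Here $S_-'=\sqrt P$ and $S_-+\frac23(z-1-y)^{3/2}\to0$ at $y\to-\infty$.

For $\chi$ we use the Liouville–Green theorem [18]. On a path along which $\operatorname{Im}\int\sqrt P\,dy$ is monotonic, the relative error of the WKB solution and of its derivative is at most $e^{\mathcal V}-1$, where

$$\mathcal V=\kappa^{-1}\int\big|P^{-1/4}(P^{-1/4})''\big|\,|dy| .$$

Take the horizontal ray from the matching point to $+\infty$. In the first case $\operatorname{Im}P\ge0$ on it. In the second, $\operatorname{Re}(-P)\ge|e^y|+|z|/5$. In both cases the monotonicity condition holds and $|P|\ge(|e^y|+|z|)/C$, which gives $\mathcal V=O(|z|^{-1/2})$. Consequently

$$
\chi\simeq\kappa^{-1/2}P^{-1/4}e^{i\kappa S_+},\qquad \partial_y\chi\simeq i\kappa\sqrt P\,\chi,
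$$

with $S_+'=\sqrt P$ and $S_+-2e^{y/2}\to0$ at $\operatorname{Re}y\to+\infty$. The Wronskian is now given by Eq. (13) with $\Phi=S_+-S_-$.

In the second case the contour must still be moved back to the real axis. This is allowed because $P$ has no zeros at $\operatorname{Re}y\ge y_0$, $0<\operatorname{Im}y\le\pi$. Indeed, $\operatorname{Re}P\ge0$ in that region implies $\operatorname{Re}e^y\ge|z|/5$, and then $\operatorname{Im}P>0$.

*Derivation of Eqs. (15) and (21).* Euler's integral gives $\int e^{-\lambda V}dy=\Gamma(\lambda)\lambda^{-\lambda}e^\lambda$. We insert this into Eq. (7) and integrate over $\lambda$:

$$
\varphi_0(x)=-\frac1{2\sqrt\pi}\int_{-\infty}^\infty dy\,\operatorname{Im}\big[V(y)+2\pi(x+i)\big]^{-1/2}=\frac{\operatorname{Im}\Phi'(x+i)}{2\pi^{3/2}} .
\tag{A1}
$$

By analyticity this holds for all real $x$. Since $2\kappa\tau=\sqrt2/6\pi$, the first relation in Eq. (15) follows up to an additive constant.

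For $x\le0$, shifting $y$ by $2\pi i$ turns $\Phi(x+i)$ into an integral of $\sqrt{V+2\pi x}$ along $\operatorname{Im}y=-2\pi$. Suppose that $V$ is real at a point with $\theta=\operatorname{Im}y\in[-2\pi,0)$. Then $|\theta|<\pi$ and

$$V=\theta\cot\theta-1-\ln(\theta/\sin\theta)<0 .$$

So $V+2\pi x$ has no zeros in this strip, and the contour can be raised to the real axis. Only the interval $V<2\pi|x|$ contributes to the imaginary part, and its contribution equals $\operatorname{Im}\Phi(x+i0)$. It vanishes at $x=0$, which fixes the constant and gives Eq. (21). At $x>0$, $\Phi(x)$ is real. This completes the derivation of Eq. (15).

Equations (A1) and (21) also show that $\varphi_0'\to0$ at $x\to\pm\infty$.

## Appendix B: Reduction to the vicinity of the Fermi rapidity

Write $Q=k_0$, so that $p_*$ is of order $Q^{1/2}$ and $T_*$ is of order $Q^{3/2}$. We let $Q\to\infty$ along an arbitrary sequence on which $\tau$ tends to a positive limit, which gives the stated uniformity in $\tau$. Constants $C$ do not depend on $Q$. By parity it suffices to consider $x\ge-Q$. We use the notation

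$$a=2\pi\rho,\qquad h=\sigma-va,\qquad Z=a_0(Q),\qquad \varphi=\varphi_0/\varphi_0(0),$$

and $\vartheta_0$ is the indicator function of $[-Q,Q]$.

*Ground-state resolvent.* Define $G$ for all real arguments by

$$
G(k,k')=K(k-k')+\int_{-Q}^QK(k-q)\,G(q,k')\,dq .
$$

The iteration series shows that $G$ is positive, symmetric, and invariant under reversal of both arguments. It also inherits from $K$ the inequalities

$$
G(k,k')\le2\big[1+(k'-k'')^2\big]G(k,k''),\qquad |\partial_kG|\le G .
\tag{B1}
$$

Let $G_\pm(k)=G(k,\pm Q)$. Differentiating the integral equations and integrating by parts, we obtain

$$
\begin{gathered}
a_0'=-Z(G_+-G_-),\qquad h_0'=a_0-2vZG_-,\\
(\partial_k+\partial_{k'})G=G_-(k)G_-(k')-G_+(k)G_+(k').
\end{gathered}
\tag{B2}
$$

Integrate the first two identities from $Q$ to $Q+x$ and use Eq. (6). The inequalities (B1) turn convergence of the integrals into locally uniform convergence of the integrands:

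$$
QG_-(Q+x)\to\tfrac14\varphi(x),\qquad G_+(Q+x)\to-\varphi'(x).
$$

The function $G(Q+x,Q+x')$ increases with $Q$. Its limit $g(x,x')$ is the resolvent for the half-line $x<0$, and $g(x,0)=-\varphi'(x)$. Equation (B1) gives

$$
\begin{gathered}
G(Q+x,Q+x')\le g(x,x')\le2(1+x'^2)\,|\varphi'(x)|,\\
Q\,G(Q+x,-Q-x')\le C(1+x^2)(1+x'^2).
\end{gathered}
\tag{B3}
$$

Next integrate the third identity in Eq. (B2) along $(k,k')=(Q+t,\,-Q-x-x'+t)$ from $t=0$ to $t=x$. Multiplied by $Q$, the integrand tends to $\frac14\frac d{dt}[\varphi(t)\varphi(x+x'-t)]$ and the initial value tends to $\frac14\varphi(x+x')$. Therefore

$$
Q\,G(Q+x,-Q-x')\to\tfrac14\varphi(x)\varphi(x').
\tag{B4}
$$

By Eqs. (B2) and (B3), the functions $a_0/p_*$, $h_0/p_*$, $\sigma_0/T_*$, and $\varepsilon_0/T_*$ are bounded by a fixed polynomial in $|x|$.

We also need a lower bound on $|\varepsilon_0|$. The relations $\partial_\mu\varepsilon_0=-a_0$ and $d\mu/dQ=v$ give

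$$\varepsilon_0(k)=\int_Q^kv(Q')\,a_0(k;Q')\,dQ' ,\qquad k\ge0 .$$

For $k>0$ we have $G_+\ge G_-$, because the kernel $K(k-q)-K(k+q)$ is positive at $k,q>0$. Hence $a_0\ge Z$ inside the Fermi sea. Outside it, $a_0'\ge-ZG_+\ge Z\varphi'$ gives $a_0\ge Z\varphi(x)$. It follows that

$$
|\varepsilon_0|\ge T_*\min\big(|x|,\sqrt{|x|}\big)/C .
\tag{B5}
$$

*The energy function.* Put $\delta=\varepsilon_0-\varepsilon$ and $\Sigma=T\ln(1+e^{-\varepsilon/T})+\vartheta_0\varepsilon\ge0$. Equation (3) is equivalent to

$$
\delta=K*(\vartheta_0\delta+\Sigma),\qquad\text{or}\qquad \delta(k)=\int G(k,k')\,\Sigma(k')\,dk' ,
\tag{B6}
$$

so $\delta\ge0$. To bound $\delta$ from above, take a constant $M\geq1$ and define

$$
b=MT-T\ln\big(1+e^{M-\varepsilon_0/T}\big)-\min(\varepsilon_0,0).
$$

Everywhere $b\ge-2Te^{-M-|\varepsilon_0|/T}$. For large $M$, Eq. (B5) gives $b\ge T/C$ on $1\le|k|-Q\le2$. The first inequality in Eq. (B1), applied to $K$, then shows that $K*b\ge0$ for a sufficiently large $M$ independent of $Q$.

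By the mean value theorem, $\delta-MT\le K*[\tilde\vartheta\,(\delta-MT)]$ with $0<\tilde\vartheta<1$. Since $\delta$ vanishes at infinity and $\int K=1$, the function $\delta-MT$ cannot have a positive maximum. Thus $0\le\delta\le MT$. Together with Eq. (B5), this yields

$$
\Sigma/T+|\vartheta-\vartheta_0|\le Ce^{-\sqrt{|x|}/C}.
$$

By Eq. (B6), the functions $\delta/T_*$ are bounded and equicontinuous. Let $s_0-s$ be the limit of any convergent subsequence. Dominated convergence gives the integral equation (8), as well as

$$
s_0-s=\int g(x,x')\,\Sigma_\infty(x')\,dx',\qquad \Sigma_\infty=\tau\ln\big(1+e^{-s/\tau}\big)+\Theta(-x)\,s ,
\tag{B7}
$$

where $\Theta$ is the step function. Equation (B3) then implies $s_0-s\to0$ at infinity.

The difference $d$ of two such solutions obeys $d=K*(\tilde\vartheta d)$ with $0<\tilde\vartheta<1$ and vanishes at infinity. At the maximum of $|d|$ this is possible only if $d=0$. The limit is therefore unique and is given by Eq. (16).

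*The linear equations.* The functions $a$, $\sigma$, and $j=\varepsilon-T\partial_T\varepsilon$ all obey equations of the form $\psi=\psi_{\rm bare}+K*(\vartheta\psi)$, with $\psi_{\rm bare}=1$, $k$, and $k^2/2-\mu$. Their ground-state counterparts $\psi_0$ are $a_0$, $\sigma_0$, and $\varepsilon_0$. For even or odd $\psi$, this equation becomes

$$
\psi(x)=\psi_0(x)+\int_{-Q}^\infty\big[G(Q+x,Q+x')\pm G(Q+x,-Q-x')\big](\vartheta-\vartheta_0)\,\psi\,dx' .
\tag{B8}
$$

We work in $L^2$ with weight $(1+x^2)^{-N}$ and large fixed $N$, extending functions by zero to $x<-Q$. By the bounds above, the kernel in Eq. (B8) converges in Hilbert–Schmidt norm to $g(x,x')[R(x')-\Theta(-x')]$ for either sign.

A solution of the limiting homogeneous equation is bounded by $C|\varphi'|$ and satisfies $\psi=K*(R\psi)$. It vanishes by the maximum argument just used. The Fredholm alternative then shows that the solution operators of Eq. (B8) converge in norm to a bounded operator $\mathcal L$. Substitution back into Eq. (B8) makes the convergence of the solutions locally uniform.

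Thus $\sigma/T_*\to\mathcal Ls_0'$ and $j/T_*\to\mathcal Ls_0$. Since $\varepsilon/T_*\to s$ and these derivatives converge locally uniformly, we have

$$
\mathcal Ls_0'=\partial_xs,\qquad \mathcal Ls_0=s-\tau\partial_\tau s .
\tag{B9}
$$

Now combine the equations for the odd function $\sigma$ and the even function $a$. The function $h$ obeys Eq. (B8) with the plus sign and with the source

$$
h_0-2\int_{-Q}^\infty G(Q+x,-Q-x')\,(\vartheta-\vartheta_0)\,\sigma\,dx' .
$$

The second term is the influence of the opposite edge of the Fermi sea, and it is nominally of the same order as the first. By Eqs. (6) and (B4), the source divided by $p_*$ tends to $\frac34s_0-\frac14I\varphi$, where

$$
I=\int\varphi\,\big[R-\Theta(-x)\big]\,\partial_xs\;dx .
$$

This integral vanishes. Away from $x=0$ we have $\Sigma_\infty'=-[R-\Theta(-x)]\,\partial_xs$, and at $x=0$ the function $\Sigma_\infty$ jumps by $-s(0)$. Integration by parts gives $I=\int\varphi'\,\Sigma_\infty\,dx-s(0)$. Equation (B7) at $x=0$ states that $\int\varphi'\,\Sigma_\infty\,dx=s(0)$, so $I=0$.

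It follows that $h/p_*\to\frac34\mathcal Ls_0$. With Eq. (B9), this is the last limit in Eq. (17). The second limit follows from $a=(\sigma-h)/v$.

Finally, $a>0$ and $|a'|\le a$ by Eq. (4), and $s$ is not constant. Hence $\partial_xs>0$ everywhere. Therefore $k_T-Q\to x_T$, and Eq. (5) gives the first limit in Eq. (17). Equation (4) also gives $a(Q+x)\le2(1+x^2)\,a(Q)$, which justifies the passage to the limit in Eq. (24).
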